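\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}

\theoremstyle{definition}
\newtheorem{ex}[subsection]{Example}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\dfn}{\textbf}
\newcommand{\mdfn}[1]{\dfn{\mathversion{bold}#1}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\ZD}{ZD}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Imag}{Im}

\begin{document}

\title{Cross products and large annihilators in Cayley-Dickson algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Biss, Dugger, and Isaksen proved that the dimensions of annihilators of
non-zero elements in the $2^n$-dimensional Cayley-Dickson algebra are
exactly the multiples of $4$ from $0$ to $2^n-4n+4$, and they
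classified the elements that attain the maximum.  We give a short,
self-contained proof of both theorems.  Each annihilator is governed by
the rank of a complex cross product operator, and a single lemma about
this rank yields the bound, the examples, and the classification.
\end{abstract}

\maketitle

\section{Introduction}

Repeated doubling of the real numbers produces the Cayley-Dickson
algebras $A_n$, of dimension $2^n$.  Up through the octonions $A_3$
these are division algebras.  From $A_4$ onward they are not, and one
measures the failure at an element $x$ by the real dimension of its
\dfn{annihilator} $\Ann x=\{y\in A_n: xy=0\}$.

Biss, Dugger, and Isaksen \cite{BDI} found all the values that this
dimension takes, and also the elements at which it is largest.  The
purpose of this article is to obtain their results directly from the
doubling formula, by a little linear algebra.

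\subsection{Statement of results}
The two theorems to be proved are \cite[Theorems 1.2 and 1.3]{BDI}.  In
the first we spell out the necessary hypotheses $x\neq 0$ and $n\geq 1$,
which appear in \cite[Proposition 9.10 and Theorem 13.2]{BDI}.

\begin{thm}
\label{thm:dim}
Let $n\geq 1$.  An integer $d$ equals $\dim\Ann x$ for some non-zero $x$
in $A_n$ if and only if $d$ is a multiple of $4$ and
$0\leq d\leq 2^n-4n+4$.
\end{thm}

Write $\ZD_d(A_n)$ for the space of unit vectors in $A_n$ with a
$d$-dimensional annihilator, and $V_2(\R^7)$ for the Stiefel manifold of
orthonormal $2$-frames in $\R^7$.

\begin{thm}
\label{thm:top}
Let $n\geq 4$.  Up to homeomorphism, $\ZD_{2^n-4n+4}(A_n)$ is the
disjoint union of $2^{n-4}$ copies of $V_2(\R^7)$.
\end{thm}

Here is the method.  A zero-divisor in $A_n$ is a pair $(a,b)$ of
imaginary elements of $A_{n-1}$, and we regard it as a single vector
$z=a+ib$ in the complexification $W_n$ of the imaginary part of
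$A_{n-1}$.  The cross product with $z$ is a skew-symmetric operator on
$W_n$, so it has even rank $2r(z)$.  It turns out that
\[
\dim\Ann(a,b)=2^n-4-4r(z).
\]
Thus Theorem~\ref{thm:dim} says that $r$ takes precisely the values
$n-2,\dots,2^{n-2}-1$ on non-zero vectors, and Theorem~\ref{thm:top}
describes where it takes the value $n-2$.

The benefit of complexifying is that $W_{n+1}$ splits as
$\C\times W_n\times W_n$ in such a way that the two copies of $W_n$
barely interact.  Placing a non-zero vector in either copy raises $r$ by
exactly $1$, while all other non-zero vectors of $W_{n+1}$ have
$r\geq 2n-4$.  This is why the minimum of $r$ grows by $1$ at each step.
It is also why the locus of minima doubles as soon as $2n-4>n-1$, that
is, from $n=4$ on.  In $W_4=\C^7$ the minima are the non-zero solutions
of $z\cdot z=0$, and the unit vectors among them form $V_2(\R^7)$.

\subsection{Presentation of the paper}
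In \cite{BDI} the bound, the examples, and the classification have
separate proofs.  The bound is a dimension count that rests on a series
of lemmas about the complex structure of $A_n$.  The examples need an
inductive computation of associator and anti-associator spaces
\cite[Sections 8, 11, and 13]{BDI}.  The classification is an induction
that can only start at $A_5$, where one normalizes by automorphisms of
the octonions and solves systems of quaternionic equations case by case
\cite[Sections 14 and 15]{BDI}.

The work closest to ours is the sequel by Biss, Christensen, Dugger, and
Isaksen \cite{BCDI}, and the idea of the splitting belongs to them.
They use it to compute annihilators of elements in a subspace of
codimension $4$, and they prove a stability theorem that contains the
inductive step of Theorem~\ref{thm:top}.  Their arguments take as input
the foundational lemmas of \cite{BDI}, the divisibility by $4$, and the
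bound $2^n-4n+4$.

What we add is the use of the splitting on the complexified cross
product.  There it becomes one bilinear formula, valid for all vectors,
with no projections or orthogonality hypotheses.  The results that
\cite{BCDI} takes as input are no longer needed beforehand: the bound
and the doubling come from the same estimate, and a positivity argument
supplies all of the examples.  Associator spaces, automorphism groups,
and the special treatment of $A_5$ drop out altogether.

Sections~\ref{sctn:CD} and~\ref{sctn:ann} translate the problem into one
about $r$, and Section~\ref{sctn:split} contains the main lemma.  The
last two sections prove the two theorems.  We assume only linear algebra
and the arithmetic of the quaternions; the citations serve to give
credit, and no proof depends on them.

\section{Cayley-Dickson algebras}
\label{sctn:CD}

The product formula in this section extends the classical description of
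the octonions as $\C\oplus\C^3$; see \cite{Ba} for an exposition of that
case.  The identities in Proposition~\ref{prop:mult}(1) are standard
\cite{Sc}, and Hermitian inner products on $A_n$ were used in \cite{M2}
and \cite{BDI}.

\begin{defn}
Let \mdfn{$A_0$} be $\R$, with $x^*=x$.  For $n\geq 1$, let \mdfn{$A_n$}
be $A_{n-1}\times A_{n-1}$, with
\[
(a,b)(c,d)=(ac-d^*b,\ da+bc^*)\qquad\text{and}\qquad (a,b)^*=(a^*,-b).
\]
\end{defn}

As a vector space $A_n$ is $\R^{2^n}$, and we write $x\cdot y$ for the
standard dot product.  An immediate induction shows that the first
standard basis vector $1$ is a two-sided identity, that $1^*=1$, and
that $x^*=-x$ whenever $x$ is orthogonal to $1$.  Vectors orthogonal to
$1$ are called \dfn{imaginary}; they form the subspace $\Imag A_n$.  The
\dfn{cross product} $x\times y$ of two imaginary vectors is the
orthogonal projection of $xy$ onto $\Imag A_n$.

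\begin{defn}
For $n\geq 1$, let \mdfn{$W_n$} be the complex vector space
$(\Imag A_{n-1})\otimes_\R\C$, of dimension $2^{n-1}-1$.  Extend the dot
and cross products to $W_n$ so that they are $\C$-bilinear.  For
$\alpha=a_0+ib_0$ in $\C$ and $z=a+ib$ in $W_n$, put $\bar z=a-ib$ and
\[
[\alpha,z]=(a_0+a,\ b_0+b)\in A_n.
\]
\end{defn}

Each element of $A_n$ has a unique expression $[\alpha,z]$, and it is
imaginary exactly when $\bar\alpha=-\alpha$.  The dot product on $A_n$
is the real part of
\[
\big\langle[\alpha,z],[\beta,w]\big\rangle=\bar\alpha\beta+\bar z\cdot w.
\]
In particular $\|[\alpha,z]\|^2=|\alpha|^2+\|z\|^2$, where
$\|z\|^2=\bar z\cdot z$.

\begin{ex}
\label{ex:W3}
Since $A_2=\HH$, the space $W_3$ is $\C^3$ with its ordinary dot and
cross products.
\end{ex}

\begin{prop}
\label{prop:mult}
The following hold in $A_n$ for all $n\geq 1$.
\begin{enumerate}
\item If $x$ and $y$ are imaginary, then $xy=-x\cdot y+x\times y$,
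$\ x\times x=0$, and $x\cdot(x\times y)=0$.
\item $[\alpha,z][\beta,w]=
[\alpha\beta-\bar z\cdot w,\ \bar\alpha w+\beta z+\bar z\times\bar w]$.
\item If $x=[\alpha,z]$ and $y=[\beta,w]$, then
$\langle x,xy\rangle=\beta\|x\|^2$.
\end{enumerate}
Moreover, the trilinear form $(z\times w)\cdot u$ on $W_n$ is
alternating.
\end{prop}

\begin{proof}
Statement (1) is trivial in $A_0$, so assume inductively that it holds
in $A_{n-1}$.  Its last two identities show that $(z\times w)\cdot u$ is
alternating on $\Imag A_{n-1}$, and hence on $W_n$.

Expand $(a_0+a,b_0+b)(c_0+c,d_0+d)$ using (1) in $A_{n-1}$.  The two
components are
\begin{gather*}
(a_0c_0-b_0d_0)-(a\cdot c+b\cdot d)+(a_0c+b_0d)+(c_0a-d_0b)
 +(a\times c-b\times d),\\
(a_0d_0+b_0c_0)-(a\cdot d-b\cdot c)+(a_0d-b_0c)+(d_0a+c_0b)
 -(a\times d+b\times c).
\end{gather*}
With $\beta=c_0+id_0$ and $w=c+id$, the first line plus $i$ times the
second is, term by term,
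$\alpha\beta-\bar z\cdot w+\bar\alpha w+\beta z+\bar z\times\bar w$.
This is (2).  Statement (3) follows, because
\[
\bar\alpha(\alpha\beta-\bar z\cdot w)
+\bar z\cdot(\bar\alpha w+\beta z+\bar z\times\bar w)
=\beta(|\alpha|^2+\|z\|^2).
\]

It remains to prove (1) in $A_n$.  Let $x=[\alpha,z]$ and $y=[\beta,w]$
be imaginary.  By (2), the coefficient of $1$ in $xy$ is the real part
of $-\langle x,y\rangle$, which is $-x\cdot y$.  Also by (2),
$x^2=[-\|x\|^2,0]$, so $x\times x=0$.  Finally,
$x\cdot(x\times y)=x\cdot(xy)$ is the real part of $\beta\|x\|^2$ by
(3), and this is zero.
\end{proof}

\section{Annihilators and ranks}
\label{sctn:ann}

Proposition~\ref{prop:ann} below includes two results of Moreno
\cite[Corollaries 1.9 and 1.17]{M1}: both components of a zero-divisor
are imaginary, and the dimension of its annihilator is divisible by $4$.
As in \cite[Theorem 9.8]{BDI}, the divisibility comes from
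skew-symmetry over $\C$.

\begin{defn}
For $n\geq 2$ and $z$ in $W_n$, let \mdfn{$K(z)$} be
$\{w\in W_n: z\times w=0\}$, and let \mdfn{$r(z)$} be half of the
complex codimension of $K(z)$ in $W_n$.
\end{defn}

The space $K(z)$ is the radical of the alternating form
$(w,u)\mapsto(z\times w)\cdot u$.  Alternating forms have even rank, so
$r(z)$ is an integer, and $r(z)\leq 2^{n-2}-1$.  Note that $z$ lies in
$K(z)$, that $r(0)=0$, and that $r$ is unchanged when $z$ is replaced by
$\bar z$ or by a non-zero scalar multiple of $z$.

\begin{prop}
\label{prop:ann}
Let $n\geq 2$, and let $x=[\alpha,z]$ be a non-zero element of $A_n$.
If $\alpha\neq 0$, then $\Ann x=0$.  If $\alpha=0$, then
$\dim\Ann x=2^n-4-4r(z)$.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:mult}(3), every element of $\Ann x$ has the
form $[0,w]$.  By Proposition~\ref{prop:mult}(2), the conditions on $w$
are
\[
\bar z\cdot w=0\qquad\text{and}\qquad\bar\alpha w+\bar z\times\bar w=0.
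\]
The dot product of the second equation with $\bar w$ gives
$\bar\alpha\|w\|^2=0$, which settles the case $\alpha\neq 0$.

If $\alpha=0$, the solutions form the kernel of the functional
$w\mapsto\bar z\cdot w$ on $K(z)$.  This functional is non-zero at $z$,
so its kernel has complex dimension $2^{n-1}-2-2r(z)$.
\end{proof}

\section{The splitting}
\label{sctn:split}

We now express $W_{n+1}$ in terms of $W_n$.  For $n=3$ the result is,
up to conventions, Zorn's vector-matrix description of the split
octonions \cite{Z}; a generalization of Zorn's rule was related to
Cayley-Dickson doubling by Daboul and Delbourgo \cite{DD}.  The vectors
$(0,p,q)$ below correspond to the elements written $\{a,b\}$ in
\cite{BCDI}, and the vectors $(0,p,0)$ and $(0,0,q)$ correspond to the
elements $(a,\pm i_na)$ of \cite{BDI}.  Under this dictionary, parts (2)
and (3) of Lemma~\ref{lem:rank} are cases of the annihilator
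computations in \cite{BCDI} and \cite[Theorem 10.2]{BDI}.

\begin{lemma}
\label{lem:split}
One can identify $W_{n+1}$ with $\C\times W_n\times W_n$, as a complex
vector space, in such a way that
\begin{align*}
\overline{(\alpha,p,q)}&=(-\bar\alpha,\bar q,\bar p),\\
(\alpha,p,q)\cdot(\beta,u,v)&=-\alpha\beta+\tfrac12(q\cdot u+p\cdot v),\\
(\alpha,p,q)\times(\beta,u,v)&=
\big(\tfrac12(p\cdot v-q\cdot u),\ \beta p-\alpha u+q\times v,\
\alpha v-\beta q+p\times u\big).
\end{align*}
\end{lemma}

\begin{proof}
The first formula defines a conjugate-linear involution of
$\C\times W_n\times W_n$.  The map $[\alpha,p]\mapsto(\alpha,p,\bar p)$
is an $\R$-linear isomorphism from $\Imag A_n$ onto its fixed set.  This
map therefore extends to a $\C$-linear isomorphism from $W_{n+1}$ onto
$\C\times W_n\times W_n$, under which conjugation becomes the given
involution.

The other two formulas are $\C$-bilinear, so it is enough to check them
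on elements $[\alpha,p]$ and $[\beta,u]$ of $\Imag A_n$.  Then
$\bar\alpha=-\alpha$, $\bar\beta=-\beta$, $q=\bar p$, and $v=\bar u$; in
particular, $\alpha\beta$ is real and $p\cdot v$ is the conjugate of
$q\cdot u$.  The dot product is the real part of
$-\alpha\beta+q\cdot u$, as claimed.  By Proposition~\ref{prop:mult}(2),
the cross product is
\[
\big[\tfrac12(p\cdot v-q\cdot u),\ \beta p-\alpha u+q\times v\big],
\]
and the conjugate of its second entry is $\alpha v-\beta q+p\times u$.
\end{proof}

\begin{lemma}
\label{lem:rank}
Let $n\geq 2$, and let $z=(\alpha,p,q)$ belong to $W_{n+1}$.
\begin{enumerate}
\item If $\alpha\neq 0$, then $r(z)\geq 2^{n-2}$.
\item If $\alpha=0$, then $r(z)\geq r(p)+r(q)$.
\item If $\alpha=0$, and either $p\cdot q\neq 0$ or exactly one of $p$
and $q$ is zero, then $r(z)=r(p)+r(q)+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
All dimensions here are complex.  Put $m=\dim W_n=2^{n-1}-1$, so that
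$\dim K(z)=2m+1-2r(z)$.  By Lemma~\ref{lem:split}, $K(z)$ consists of
the triples $(\beta,u,v)$ such that
\[
q\cdot u=p\cdot v,\qquad q\times v=\alpha u-\beta p,\qquad
p\times u=\beta q-\alpha v.
\]

If $\alpha\neq 0$, the second equation determines $u$ from $\beta$ and
$v$.  Thus $\dim K(z)\leq m+1$, or $2r(z)\geq m$.  Since $m$ is odd,
this gives (1).

Now let $\alpha=0$.  The solutions with $\beta=0$ have codimension at
most $1$ in $K(z)$.  They form the kernel of the functional
$\lambda(u,v)=q\cdot u-p\cdot v$ on $K(p)\times K(q)$, a space of
dimension $k=2m-2r(p)-2r(q)$.  So $\dim K(z)\leq k+1$, which is (2).

Under the hypothesis of (3), there is either a $u_0$ in $K(p)$ with
$q\cdot u_0\neq 0$, or a $v_0$ in $K(q)$ with $p\cdot v_0\neq 0$.
Indeed, take $u_0=p$ if $p\cdot q\neq 0$, take $u_0=\bar q$ if $p=0$,
and take $v_0=\bar p$ if $q=0$.  It follows that $\lambda\neq 0$.  It
also follows that every solution has $\beta=0$, because
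\[
\beta\,q\cdot u_0=(p\times u)\cdot u_0=-(p\times u_0)\cdot u=0
\]
in the first case, and likewise
$\beta\,p\cdot v_0=-(q\times v)\cdot v_0=0$ in the second.  Hence
$\dim K(z)=k-1$, which is (3).
\end{proof}

\section{Dimensions of annihilators}

We can now determine the values of $r$.  Both the bound and the
construction of examples use the elementary inequality
$2^{n-2}\geq 2n-4$, valid for $n\geq 2$.

\begin{prop}
\label{prop:bound}
Let $n\geq 2$.
\begin{enumerate}
\item Every non-zero $z$ in $W_n$ has $r(z)\geq n-2$.
\item Every $z$ in $W_{n+1}$ that is not of the form $(0,p,0)$ or
$(0,0,p)$ has $r(z)\geq 2n-4$.
\end{enumerate}
\end{prop}

\begin{proof}
For each $n$, statement (1) implies statement (2).  Indeed, if
$z=(\alpha,p,q)$ is as in (2), then either $\alpha\neq 0$, or else
$\alpha=0$ and both $p$ and $q$ are non-zero.  Lemma~\ref{lem:rank}
gives $r(z)\geq 2^{n-2}$ or $r(z)\geq 2(n-2)$, respectively.

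We prove (1) by induction.  It is trivial for $n=2$, and for $n=3$ it
follows from Example~\ref{ex:W3}.  Suppose that it holds for some
$n\geq 3$, and let $z$ be a non-zero vector in $W_{n+1}$.  If $z$ is
$(0,p,0)$ or $(0,0,p)$, then $r(z)=r(p)+1\geq n-1$ by
Lemma~\ref{lem:rank}(3).  Otherwise $r(z)\geq 2n-4\geq n-1$ by (2).
\end{proof}

For the examples, we build a family of vectors within which the
hypothesis of Lemma~\ref{lem:rank}(3) is automatic.

\begin{prop}
\label{prop:exist}
Let $n\geq 2$.  Every integer from $n-2$ to $2^{n-2}-1$ equals $r(z)$
for some non-zero $z$ in $W_n$.
\end{prop}

\begin{proof}
Let $F_2$ consist of one non-zero vector of $W_2$, and define
\[
F_{n+1}=\big\{(0,p,\bar q): p\in F_n,\ q\in F_n\cup\{0\}\big\}
\subset W_{n+1}.
\]
Then $\bar z\cdot w$ is a positive real number for all $z$ and $w$ in
$F_n$.  This follows by induction, since Lemma~\ref{lem:split} gives
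\[
\overline{(0,p,\bar q)}\cdot(0,u,\bar v)
=\tfrac12(\bar p\cdot u+\bar v\cdot q).
\]
In particular the elements of $F_n$ are non-zero, and
Lemma~\ref{lem:rank}(3) shows that $r(0,p,\bar q)=r(p)+r(q)+1$ for every
element of $F_{n+1}$.

We claim that $r$ takes all of the required values on $F_n$.  For $n=2$
the only possible value is $0$.  If the claim holds for $n$, then the
elements of $F_{n+1}$ with $q=0$ give the values $n-1,\dots,2^{n-2}$,
and those with $q\neq 0$ give the values $2n-3,\dots,2^{n-1}-1$.  There
is no gap between these lists, because $2n-3\leq 2^{n-2}+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dim}]
The case $n=1$ holds because $A_1=\C$ is a field.  For $n\geq 2$,
Propositions~\ref{prop:bound} and~\ref{prop:exist} show that the values
of $r$ on non-zero vectors of $W_n$ are exactly $n-2,\dots,2^{n-2}-1$.
By Proposition~\ref{prop:ann}, the dimensions of annihilators of
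non-zero elements of $A_n$ are therefore exactly the multiples of $4$
from $2^n-4n+4$ down to $0$.
\end{proof}

\section{Top-dimensional zero-divisors}

Proposition~\ref{prop:bound} already contains the inductive step of
Theorem~\ref{thm:top}, so what is left is the base case $A_4$.  Its
zero-divisors were described by Moreno \cite[Corollary 2.14]{M1} and by
Khalil and Yiu \cite[Theorem 3.2.3]{KY}.  We recover their description
from the following classical identity, which expresses the alternativity
of the octonions.

\begin{lemma}
\label{lem:oct}
For all $z$ and $w$ in $W_4$, we have
$z\times(z\times w)=(z\cdot w)z-(z\cdot z)w$.
\end{lemma}

\begin{proof}
The identity is polynomial, so it suffices to prove it for elements
$x=[\alpha,p]$ and $y=[\beta,u]$ of $\Imag A_3$.  Two applications of
Proposition~\ref{prop:mult}(2), with $\bar\alpha=-\alpha$, give
\[
x(xy)=\big[(\alpha^2-\|p\|^2)\beta,\
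\alpha^2u-(\bar p\cdot u)p+\bar p\times(p\times u)\big].
\]
In $W_3=\C^3$ we have
$\bar p\times(p\times u)=(\bar p\cdot u)p-\|p\|^2u$, so
$x(xy)=-(x\cdot x)y$.  On the other hand,
$x(xy)=-(x\cdot y)x+x\times(x\times y)$ by
Proposition~\ref{prop:mult}(1).
\end{proof}

\begin{prop}
\label{prop:A4}
A non-zero vector $z$ in $W_4$ has $r(z)=2$ if and only if $z\cdot z=0$.
\end{prop}

\begin{proof}
Recall that $W_4$ has dimension $7$.  If $z\cdot z\neq 0$, then
Lemma~\ref{lem:oct} shows that $K(z)=\C z$, so $r(z)=3$.  If
$z\cdot z=0$, it shows that the square of the operator
$w\mapsto z\times w$ has rank at most $1$.  The kernel of the square
then has dimension at least $6$, so $K(z)$ has dimension at least $3$.
Thus $r(z)\leq 2$, and equality holds by
Proposition~\ref{prop:bound}(1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:top}]
For $n\geq 4$ the number $2^n-4n+4$ is positive.  By
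Proposition~\ref{prop:ann}, the map $z\mapsto[0,z]$ therefore identifies
\[
T_n=\{z\in W_n:\|z\|=1,\ r(z)=n-2\}
\]
with $\ZD_{2^n-4n+4}(A_n)$.

For $a$ and $b$ in $\Imag A_3=\R^7$, we have
$(a+ib)\cdot(a+ib)=\|a\|^2-\|b\|^2+2i\,a\cdot b$.  So
Proposition~\ref{prop:A4} says that $a+ib\mapsto(\sqrt2\,a,\sqrt2\,b)$
is a homeomorphism from $T_4$ to $V_2(\R^7)$.

Now let $n\geq 4$, so that $2n-4>n-1$.  By
Proposition~\ref{prop:bound}(2), every element of $T_{n+1}$ lies in the
image of one of the two maps $W_n\to W_{n+1}$ given by
\[
p\mapsto(0,\sqrt2\,p,0)\qquad\text{and}\qquad p\mapsto(0,0,\sqrt2\,p).
\]
These linear maps preserve norms by Lemma~\ref{lem:split}, and they
raise $r$ by $1$ on non-zero vectors by Lemma~\ref{lem:rank}(3).  Hence
each image meets $T_{n+1}$ in a copy of $T_n$.  The two images are
closed and meet only in $0$, so $T_{n+1}$ is homeomorphic to
$T_n\amalg T_n$.  The theorem follows by induction.
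\end{proof}

\begin{remark}
The last paragraph also proves the stability theorem of \cite{BCDI}.
Let $c$ be a non-negative multiple of $4$, and replace the condition
$r(z)=n-2$ in the definition of $T_n$ by $r(z)\leq n-2+c/4$.  For
$n\geq c/4+4$, this gives the space of unit vectors whose annihilators
have dimension within $c$ of the maximum.  In the same range we have
$2n-4>n-1+c/4$, so this space too doubles in passing from $A_n$ to
$A_{n+1}$.
\end{remark}

\end{document}
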